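\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Fraisse}{Fra{\"{\i}}ss{\'{e}}}
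\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}

\title[Exact big Ramsey degrees without finite constraints]{The Ramsey theory of binary free amalgamation classes:\\ Exact big Ramsey degrees without finite constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every free amalgamation class in a finite binary relational language, we determine the big Ramsey degree, finite or infinite, of each of its members. Nothing is assumed about the set of forbidden substructures. It follows that such a class has finite big Ramsey degrees if and only if each of its posets of ages is finite, and that its \Fraisse\ limit then admits a big Ramsey structure. The criterion is met by every such class definable in monadic second-order logic, and by continuum many others.
\end{abstract}

\maketitle

\section{Overview}\label{sec.overview}

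Dobrinen \cite{DobII} characterized the exact big Ramsey degrees of the triangle-free Henson graph. Balko, Chodounsk\'y, Dobrinen, Hubi\v{c}ka, Kone\v{c}n\'y, Vena and Zucker \cite{Exact} extended this to the binary free amalgamation classes defined by finitely many forbidden substructures. There are only countably many of these, while there are continuum many binary free amalgamation classes \cite{Henson}, and Sauer \cite{Sauer03} showed that some have infinite degrees. This paper removes the finiteness hypothesis. In Section \ref{sec.upper} we associate to each finite structure a set of diaries, and show that a weighted count of them bounds its big Ramsey degree from above. In Section \ref{sec.canon} we prove that the bound is always attained, and deduce exactly which classes have finite big Ramsey degrees.

\section{Introduction}\label{sec.intro}

Throughout, $\cK$ is a class of finite structures in a finite relational language with symbols of arity at most two. We assume that $\cK$ has a nonempty member and is closed under isomorphisms, substructures and free amalgams. Its \Fraisse\ limit is $\bK$. For nonempty $\bA\in\cK$, the \emph{big Ramsey degree} $T(\bA,\bK)$ is the least $T$ such that every finite coloring of the embeddings of $\bA$ into $\bK$ takes at most $T$ values inside some copy of $\bK$. It is $\infty$ if there is no such $T$. The degree for colorings of copies, used in \cite{DobII}, is obtained by dividing by $|\Aut(\bA)|$. See \cite{HZ} for background.

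A set of embeddings of $\bA$ is \emph{persistent} if every copy of $\bK$ contains one of them. A finite partition into persistent sets is \emph{canonical} if each finite coloring is constant on each piece inside some copy of $\bK$. A \emph{big Ramsey structure} is an expansion of $\bK$ such that, for every $\bA$, sorting the embeddings of $\bA$ by the expansions they induce gives a canonical partition. Zucker \cite{Zucker19} proved that if one exists, then $\Aut(\bK)$ has a metrizable universal completion flow.

Our characterization uses the posets of ages from \cite{Sauer03,Exact}. The \emph{age} of a tuple of $1$-types over a finite set is the class of finite structures which can be built from realizations of these types. The ages of tuples indexed by $Y$ form a poset $P(Y)$. Reading an enumeration of $\bK$ from the beginning, one sees three things happen to a copy of $\bA$: the age of the types of its vertices drops, equal types split, and vertices are reached. These three moves generate a partial order of \emph{states}. A \emph{diary} $\Delta$ is a maximal chain of states, and $\phi(\Delta)$ counts those of its splits which can be made in two ways (Definition \ref{defn.diary}). Diaries may be infinite.
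\vskip.1in

\noindent{\bf Theorem \ref{thm.main}.}
\emph{For every nonempty $\bA\in\cK$,
\[
T(\bA,\bK)=\sum_{\Delta}2^{\phi(\Delta)},
\]
where $\Delta$ ranges over the diaries of $\bA$. In particular, $T(\bA,\bK)$ is finite if and only if $\bA$ has finitely many diaries.}
\vskip.1in

\noindent{\bf Corollary \ref{cor.main}.}
\emph{The following are equivalent: $\bK$ has finite big Ramsey degrees; every poset $P(Y)$ is finite; $\bK$ admits a big Ramsey structure.}
\vskip.1in

The posets $P(Y)$ are finite whenever $\cK$ is definable in counting monadic second-order logic (Corollary \ref{cor.mso}). This includes the finitely constrained classes, which are first-order definable. Example \ref{exa.tori} gives continuum many classes with finite degrees. Example \ref{exa.cycles} gives a family in which the degrees are finite exactly when the set of sizes of the forbidden structures is eventually periodic.

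We now describe the earlier work on which this paper rests. Finiteness of the degrees was proved by Dobrinen for the Henson graphs \cite{Dob20,Dob23}, and by Zucker for finitely constrained classes \cite{Zucker22}. Paths through posets of ages and diaries come from \cite{Exact}; our definition recasts theirs so that it makes sense for infinite posets. The stretchings of Subsection \ref{subsec.stretch} are a version of Zucker's aged embeddings. Lemma \ref{lem.HL} follows Harrington's forcing proof of the Halpern--L\"auchli theorem, as adapted in \cite{Dob20,Zucker22}. Our proof of persistence develops the largeness arguments of \cite{LSV,DobII,Exact}.

The results known to us for infinitely constrained classes concern colorings of vertices. Sauer \cite{Sauer03} found the vertex degrees when the poset of ages of single types is finite. El-Zahar and Sauer \cite{ES05} used a game to characterize the indivisible Henson digraphs, and Sauer \cite{Sauer20} characterized indivisibility for oligomorphic free amalgamation structures. The main new tool here is Lemma \ref{lem.chain}, which combines a game of this sort with the Halpern--L\"auchli argument in order to handle infinite chains of ages.

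We do not treat higher arities. There, as Hu \cite{Hu} has recently shown, even a finitely constrained class can have infinite degrees.

\section{Review}\label{sec.review}

This section fixes notation for types and ages. The notions are essentially those of \cite{Exact}.

\subsection{Nodes and ages}

The \emph{kind} of a vertex is the isomorphism type of the substructure it induces. The \emph{relation} of $v$ to $w\ne v$ is the set of atomic formulas involving both vertices which they satisfy; we write $0$ for the empty relation. A structure is \emph{irreducible} if no two distinct vertices have relation $0$. By free amalgamation, a finite structure is in $\cK$ if and only if all its irreducible substructures are.

An \emph{enumerated structure} has an ordinal $\le\om$ as its universe, and has all its finite substructures in $\cK$. A finite one is a \emph{base}. Bases are extended by adding vertices at the end. A \emph{node} over $\bE\in\cK$ is the type of a new vertex in a one-vertex extension of $\bE$ in $\cK$. It consists of a kind and a relation to each vertex of $\bE$, and it is \emph{zero} if all these relations are $0$. Any node can be \emph{extended by zeros} to any extension of $\bE$. In an enumerated structure, the node of a vertex $v$ \emph{at level} $\ell\le v$ is its type over the first $\ell$ vertices.

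\begin{defn}[Age]
A \emph{sort} is a finite set $Y$ with a kind assigned to each element. A \emph{$Y$-structure} is a finite structure in which each vertex has an \emph{index} in $Y$ of the same kind. A \emph{position} consists of a base $\bE$ and nodes $t_y$ $(y\in Y)$ over $\bE$, of the given kinds and not necessarily distinct. Its \emph{age} is the class of $Y$-structures $\bD$ such that adding $\bD$ to $\bE$, with each vertex of index $y$ realizing $t_y$, produces a member of $\cK$. A position is a \emph{witness} for its age. We let $P(Y)$ be the countable set of all ages on $Y$, ordered by inclusion.
\end{defn}

Positions and ages can be pulled back along kind-preserving maps $Y'\to Y$. We write $\cC|_J$ for the restriction of $\cC$ to $J\sse Y$, and call $\cC|_{\{y\}}$ the \emph{own age} of $y$. For $\cD\in P(J)$, let $\cD^+$ be the class of $Y$-structures in $\cK$ whose part with indices in $J$ belongs to $\cD$; we say that $\cD$ is \emph{placed on} $J$. An \emph{extension} of a position extends its base and each of its nodes. It is \emph{neutral} if the age does not change.

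\begin{lem}\label{lem.free}
Let a position on $Y$ have age $\cC$, and let $J\sse Y$. Each of the following produces an extension with age $\cC\cap\cD^+$.
\begin{enumerate}
\item[(a)] Extend the nodes indexed by $J$ to a position with age $\cD$, and extend the other nodes by zeros.
\item[(b)] Given a witness for $\cD\in P(J)$, append its base with no relations to the old base. Extend the nodes indexed by $J$ as in the witness, and the others by zeros.
\end{enumerate}
\end{lem}

\begin{proof}
Add a $Y$-structure to the new base. An irreducible set containing a new base vertex contains no vertex with index outside $J$. In (b), it also contains no old base vertex.
\end{proof}

We call operation (b) \emph{attaching} $\cD$ to $J$. Whenever we extend only some of the nodes of a position, the others are extended by zeros. By (a), a neutral extension of some of the nodes is neutral for the whole position.

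\subsection{Paths}

A \emph{path} of kind $u$ is a maximal chain of own ages of that kind. An own age is \emph{rigid} if no nonzero node has it; only the largest own age can be rigid. For each non-rigid own age, fix a witness whose node is nonzero. A kind, or a vertex of that kind, is \emph{isolated} if all nodes of that kind are zero.

For a path $\fp$ of non-isolated kind and $\cE\in\fp$, let $\cE^\circ$ be the largest non-rigid member of $\fp$ contained in $\cE$. This is $\cE$ unless $\cE$ is rigid. It also exists when $\cE$ is rigid. Indeed, every other own age is then contained in the age of one of the finitely many nonzero nodes over one-vertex bases. So the chain $\fp\setminus\{\cE\}$ lies below a single such age, which belongs to $\fp$ by maximality.

Any two distinct maximal chains in a poset contain a pair of incomparable elements. Hence, if there are only finitely many maximal chains, each has a finite \emph{determining} subset, contained in no other maximal chain. Every chain containing this subset lies inside the maximal chain which it determines.

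\section{Upper bounds}\label{sec.upper}

Subsection \ref{subsec.diaries} defines diaries and states the upper bound. In Subsection \ref{subsec.stretch} we find a copy of $\bK$ in which every embedding of $\bA$ follows a diary. Subsections \ref{subsec.HL} and \ref{subsec.chain} contain the two Ramsey lemmas, which are combined in Subsection \ref{subsec.proof}.

\subsection{Diaries}\label{subsec.diaries}

Fix $\bA\in\cK$, with universe $A$. A \emph{labeling} $\pi$ assigns to each $a\in A$ a path $\pi(a)$ of its kind. Given $\pi$, we consider triples $(B,\sim,\cC)$, where $B\sse A$, $\sim$ is an equivalence relation on $B$ whose classes have constant label, and $\cC$ is an age on $B/{\sim}$, identified with its pullback to $B$. We require that $\bA|_B\in\cC$, each vertex being its own index, and that the own age of each $a\in B$ lie on $\pi(a)$.

For $B'\sse B$, let $\cC[B']$ be the class of $B'$-structures which become members of $\cC$ when the vertices of $B\setminus B'$ are added, with relations as in $\bA$. We write $B-b$ for $B\setminus\{b\}$.

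\begin{defn}[States and Diaries]\label{defn.diary}
In the \emph{initial} triple, $B=A$, vertices are equivalent when they have the same label, and $\cC$ is the largest age. There are three \emph{moves}; each is allowed only if its result meets the requirements above.
\begin{enumerate}
\item \emph{Drop.} Replace $\cC$ by a strictly smaller age.
\item \emph{Split.} Divide a class of non-isolated kind and own age $\cE$ into nonempty classes $I_0,I_1$. Replace $\cC$ by $\cC\cap(\cE^\circ)^+$, with $\cE^\circ$ placed on $I_1$. The split is \emph{free} if $\cE$ is not rigid; then $\cC$ is unchanged and the two parts are interchangeable.
\item \emph{Coding.} Restrict the triple to $B-b$. This requires that $\{b\}$ be a class or $b$ be isolated, that equivalent vertices of $B-b$ have the same relation to $b$, and that $\cC[B-b]=\cC|_{B-b}$.
\end{enumerate}
A \emph{state} is a triple reachable from the initial one by finitely many moves, and $s\ge s'$ means that $s'$ is reachable from $s$. A \emph{diary} $\Delta$ of $\bA$ is a labeling together with a maximal chain of states. We let $\phi(\Delta)$ be the number of sets of size at least two which occur in $\Delta$ as a class with non-rigid own age.
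\end{defn}

By induction on the number of moves, $(B,\sim,\cC)\ge(B',\sim',\cC')$ implies
\begin{equation}\label{eq.order}
B'\sse B,\qquad {\sim'}\text{ refines }{\sim}\text{ on }B',\qquad \cC'\sse\cC[B'].
\end{equation}
No state lies strictly between the two ends of a split. Indeed, the new age, read with $I_0$ in place of the divided class, is $\cC$; so no drop can precede the split, and the split itself then gives the new state.

\begin{thm}[Upper Bounds]\label{thm.upper}
$T(\bA,\bK)\le\sum_\Delta 2^{\phi(\Delta)}$, the sum being over all diaries of $\bA$.
\end{thm}

Let $f$ embed $\bA$ into an enumerated structure, and let $\pi$ be a labeling. The triple of $f$ \emph{at level $\ell$} has $B=\{a:f(a)\ge\ell\}$. Two vertices are equivalent if they have the same label and their images have the same node at level $\ell$, and $\cC$ is the age of these nodes.

\begin{lem}\label{lem.states}
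Suppose that for each $a$, the own ages of $f(a)$ at all levels lie on $\pi(a)$. Then the triples of $f$ form a weakly decreasing sequence of states.
\end{lem}

\begin{proof}
The triple at level $0$ is initial. Let $(B,\sim,\cC)$ and $(B',\sim',\cC')$ be the triples at levels $\ell$ and $\ell+1$. Then $B\setminus B'$ has at most one element $b$, and $\cC'\sse\cC[B']$, with equality if $b$ exists. Split off one class at a time, until the classes are those of $\sim'$ together with $\{b\}$, if $b$ exists and is not isolated. A class with rigid own age $\cE$ contains at most one $\sim'$-class whose node at level $\ell+1$ is zero, and we never use that one as $I_1$. Its other $\sim'$-classes have own age contained in $\cE^\circ$ at level $\ell+1$. So the resulting age $\cC_1$ still satisfies $\cC'\sse\cC_1[B']$. Now drop to $\cC_1\cap(\cC')^+$ if necessary, and code $b$ if it exists.
\end{proof}

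Suppose that each kind in $\bA$ has finitely many paths, and fix a determining set $h_\fp$ for each path $\fp$. A \emph{history} is a finite sequence of moves from the initial state to the state with $B=\emptyset$, along which each $a$ takes every own age in $h_{\pi(a)}$. We identify it with its set of states. An embedding \emph{follows} a history $H$ if each state of $H$ is its triple at some level. In that case the own ages of $f(a)$ contain $h_{\pi(a)}$, and so lie on $\pi(a)$. Thus $f$ determines $\pi$, and Lemma \ref{lem.states} applies.

\begin{lem}\label{lem.history}
Every finite chain of states is contained in a history.
\end{lem}

\begin{proof}
Join the initial state and the members of the chain by moves. From the last state, split all non-isolated classes into singletons, and drop until the own age of each $a$ is contained in $\min h_{\pi(a)}$. All smaller own ages then lie on $\pi(a)$. Now repeatedly choose $b\in B$, drop to $\cC\cap\cC[B-b]^+$, and code $b$.

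Finally, suppose that $a$ misses some $\cE\in h_{\pi(a)}$. Splits skip no member of a path. So there is a state, with age $\cC$, from which either a drop skips $\cE$, or $a$ is coded before reaching $\cE$. Insert there a drop to $\cC\cap\cE^+$, with $\cE$ placed on the class of $a$.
\end{proof}

For the rest of this section, assume that $\bA$ has finitely many diaries. Each labeling has a diary, so each kind in $\bA$ has finitely many paths. For each diary $\Delta$, fix a history $H_\Delta$ containing a determining subset of $\Delta$. Then $H_\Delta\sse\Delta$, and $H_\Delta$ has exactly $\phi(\Delta)$ free splits. Every state lying between two consecutive members of $H_\Delta$ belongs to $\Delta$, so these states form a chain.

\subsection{Stretchings}\label{subsec.stretch}

From here to the end of the section, every node and every vertex of an enumerated structure carries a label, which is a path of its kind. Kinds not occurring in $\bA$ get a single dummy label, and the vertices of witnesses get arbitrary fixed labels. Labels have no effect on ages. Let $Z(\bE)$ be the finite position consisting of all labeled nodes over $\bE$. A \emph{copy} is an embedding of $\bA$ into a base whose last vertex is in its range. Its labeling is read from the base.

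\begin{defn}[Stretching]
A \emph{stretching} $F$ assigns to each base $\bE$ a base $F\bE$, with $F\emptyset=\emptyset$, and a map $F:Z(\bE)\to Z(F\bE)$ preserving labels and the age of the position. Whenever $\bE'$ extends $\bE$ by one vertex $x$, we require:
\begin{enumerate}
\item $F\bE'$ properly extends $F\bE$, and its last vertex $Fx$ realizes over $F\bE$ the image of the node of $x$;
\item for $z\in Z(\bE')$, the node $Fz$ extends the image of $z|_\bE$, and is related to $Fx$ as $z$ is to $x$.
\end{enumerate}
\end{defn}

Stretchings are injective on nodes and closed under composition. The map $x\mapsto Fx$ embeds each enumerated structure $\bN$ into an enumerated structure $F\bN$. Every triple of an embedding $f$ is also a triple of $Ff$. Hence if $f$ follows a history, so does $Ff$.

We construct stretchings by recursion. Suppose $F$ is defined at $\bE$, and let $\bE'$ and $x$ be as above. Put $Y=Z(\bE')\cup\{*\}$. The \emph{parent} of $y\in Z(\bE')$ is $y|_\bE$, and the parent of $*$ is the node of $x$. Start with the position on $Y$ which gives each index the image of its parent. For a $Z(\bE')$-structure $\bD$, let $\bD+*$ be obtained by adding one vertex of index $*$, to which vertices of index $y$ are related as $y$ is to $x$. An age on $Y$ is \emph{permitted} if it contains $\bD+*$ for every $\bD$ in the age of $Z(\bE')$. A \emph{bridge} is an extension of the starting position whose age is permitted.

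Given a bridge, add a vertex $Fx$ realizing the node indexed by $*$, and relate the node indexed by each $y\in Z(\bE')$ to $Fx$ as $y$ is related to $x$. The new age consists of those $\bD$ with $\bD+*$ in the age of the bridge, and this is exactly the age of $Z(\bE')$. So any choice of bridges defines a stretching. Permitted ages are closed under intersection. If $J\sse Z(\bE')$ and $\cD\in P(J)$ contains the age of $J$, then $\cD^+$ is permitted.

\begin{lem}\label{lem.diagonal}
There are a labeled enumerated structure $\bN$ and a copy $M$ of $\bK$ in $\bN$ such that every embedding of $\bA$ into $M$ follows some $H_\Delta$. If all posets of ages are finite, then the same $\bN$ and $M$ work for all $\bA$, with $H_\Delta=\Delta$.
\end{lem}

\begin{proof}
Enumerate $\bK$, and label each vertex whose kind occurs in $\bA$ by a path containing its own ages. Define a stretching $F_0$ as follows. In each bridge, for each $y\in Y$ with a path $\fp$ as its label, attach to $y$ in decreasing order those members of $h_\fp$ which contain the own age of $y$; for $y=*$, attach all of them. In the image of $\bK$, each vertex with label $\fp$ then takes all own ages in $h_\fp$. This remains true after any further stretching. By Lemma \ref{lem.states}, the triples of each embedding of $\bA$ into such an image lie in a diary.

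Next we define $F_1$. A \emph{visit} of a bridge consists of a state $s=(B,\sim,\cC)$ in some $H_\Delta$ and a map $\tau:B\to Y$ such that, at some level of the bridge, the nodes indexed through $\tau$ have equality relation $\sim$ and age $\cC$. The number of visits is bounded. Choose each bridge to maximize it. Let $\bN=F_1F_0\bK$, and let $M$ be the image of $\bK$.

Suppose that the triples of $f:\bA\to M$ lie in $\Delta$ but miss a state of $H_\Delta$. Let $s$ be the first state missed, and let $s^-$ be its predecessor in $H_\Delta$. There are consecutive levels $\ell,\ell+1$ at which $f$ has states $s',s''$ with $s^-\ge s'>s>s''$. If $s^-\to s$ codes $b$, then $f(b)=\ell$. No class is divided at this level, and by \eqref{eq.order} the ages of $s^-$ and $s'$ give the same class $\cC[B-b]$. Thus $s''=s$, which is absurd. So $s'\to s$ is a drop or a split.

The level $\ell$ belongs to a bridge of $F_1$. Let $\tau:B\to Y$ give the indices through which $f$ passes in that bridge. Write $y\approx y'$ if $y$ and $y'$ have the same node at level $\ell+1$; if $\ell$ is the last level of the bridge, let $\approx$ be equality. Send each $y\approx\tau(a)$ to the class of $a$ in $s$. This is well defined because $s>s''$. Now insert a witness just before the vertex $\ell$, unrelated to all other vertices of the base. For a drop, use a witness for the age of $s$, pulled back along this map. For a split, use the fixed witness for $\cE^\circ$, pulled back to the indices sent to $I_1$.

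By \eqref{eq.order} for $s>s''$, the inserted age contains the age at level $\ell+1$, or is permitted if $\ell$ is the last level. Also, $\approx$-equivalent indices are treated alike. So the later levels keep their ages and equality relations, and we again have a bridge. It has all the old visits and the new visit $(s,\tau)$, contradicting maximality.

For the last assertion, use labels for all kinds, and maximize instead the number of pairs (equality relation on $Y$, age on $Y$) occurring at levels of the bridge. This number is bounded, and the same insertion increases it.
\end{proof}

\subsection{A Halpern--L\"auchli lemma}\label{subsec.HL}

Fix a sort $I$ with a label on each element. A \emph{tuple} is a position on $I$ with these labels. The \emph{full position} over $\bE$ has an index $(i,z)$, with node $z$, for each $i\in I$ and each $z\in Z(\bE)$ with the label of $i$. A \emph{neutral operator} $N$ assigns to each base a neutral extension of its full position. It sends each tuple $q$ to a neutral extension $Nq$.

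\begin{lem}\label{lem.HL}
For every finite coloring $\psi$ of the tuples, there is a neutral operator $N$ such that $\psi(Nq')=\psi(Nq)$ whenever $q'$ is a neutral extension of $Nq$.
\end{lem}

\begin{proof}
Say that $N$ \emph{decides} $p$ if $\psi(Nq)$ is the same for all neutral extensions $q$ of $p$. We first show that, given $p$, some operator decides some neutral extension of $p$.

Let $I=\{1,\dots,d\}$. By the Erd\H{o}s--Rado theorem \cite{ER}, there is a cardinal $\kappa$ such that every coloring of $[\kappa]^{2d}$ with countably many colors has a homogeneous set of order type $\om_1$. A \emph{condition} is a position indexed by a finite subset of $\kappa$. Put $r\le q$ if $\dom r\supseteq\dom q$ and the restriction of $r$ to $\dom q$ is a neutral extension of $q$. By Zorn's lemma, let $\cF$ be a maximal collection of sets of conditions all of whose finite intersections are dense. It is closed under finite intersections.

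For $\bar\alpha=(\alpha_1<\dots<\alpha_d)$, consider the condition with $p$ placed on $\bar\alpha$, and color each $r$ below it by $\psi(r|_{\bar\alpha})$. There are a condition $q_{\bar\alpha}$ below it and a color $c_{\bar\alpha}$ such that, for each $D\in\cF$, the members of $D$ with that color are dense below $q_{\bar\alpha}$. Otherwise, descending once for each color, we would find a member of $\cF$ with no element below some condition. By maximality, $\cF$ contains
\[
D_{\bar\alpha}=\{r: r\not\le q_{\bar\alpha}\text{ or }\psi(r|_{\bar\alpha})=c_{\bar\alpha}\}.
\]

Let $a_{\bar\alpha}(j)$ be the $j$-th element of $\dom q_{\bar\alpha}$. A \emph{transversal} of $\theta_1<\theta_1'<\dots<\theta_d<\theta'_d$ chooses one of $\theta_i,\theta_i'$ for each $i$. Color this $2d$-set by the following data. For each transversal $\bar\alpha$, record $c_{\bar\alpha}$, the base and sequence of nodes of $q_{\bar\alpha}$, and the places of the $\alpha_i$ in its domain. For each pair of transversals $\bar\alpha,\bar\beta$, record $\{(j,j'):a_{\bar\alpha}(j)=a_{\bar\beta}(j')\}$. Inside a homogeneous set of type $\om_1$, choose countably infinite sets $K_1<\dots<K_d$ such that between any two elements of their union there is another element of the homogeneous set.

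All $q_{\bar\alpha}$ with $\bar\alpha\in\prod K_i$ have the same base, sequence of nodes and color $c$, and they place the same neutral extension $p'$ of $p$ on $\bar\alpha$. Moreover, for $\bar\alpha,\bar\beta\in\prod K_i$,
\begin{equation}\label{eq.delta}
a_{\bar\alpha}(j)=a_{\bar\beta}(j')\ \Longrightarrow\ j=j'.
\end{equation}
To see this, let $\gamma_i=\alpha_i$ if $\alpha_i=\beta_i$, and otherwise let $\gamma_i$ be an element of the homogeneous set strictly between them. The pairs $(\bar\alpha,\bar\beta)$, $(\bar\alpha,\bar\gamma)$ and $(\bar\gamma,\bar\beta)$ are ordered alike. So $a_{\bar\gamma}(j')=a_{\bar\alpha}(j)=a_{\bar\beta}(j')=a_{\bar\gamma}(j)$.

Given a base $\bE$, identify the indices $(i,z)$ of its full position with distinct elements of $K_i$. Consider those $\bar\alpha$ which index a neutral extension of $p'$. For each of them, add to the position the other nodes of $q_{\bar\alpha}$, extended by zeros. By \eqref{eq.delta}, these additions agree with each other and use no element of $\bigcup K_i$. By Lemma \ref{lem.free}, the resulting condition is below each of these $q_{\bar\alpha}$. Extend it into the intersection of the corresponding sets $D_{\bar\alpha}$, and restrict to the original indices. This defines a neutral operator which decides $p'$, with color $c$.

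If $N$ decides a tuple, so does every $N\circ N'$. Applying the above to $\psi\circ N$, we may choose $N'$ so that $N\circ N'$ also decides a neutral extension of any one given tuple. List the bases as $\bE_0,\bE_1,\dots$ in order of size. Treating finitely many tuples at each stage, choose operators $N_m=N_{m-1}\circ N'_m$ and neutral extensions $R_m$ of the full position over $\bE_m$, such that $N_m$ decides every tuple of $R_m$. Let $N$ assign to $\bE_m$ the result of applying $N_m$ to $R_m$. Suppose $q$ is over $\bE_m$, and $q'$ neutrally extends $Nq$. Then $q'$ is over some $\bE_{m'}$ with $m'\ge m$. So both $Nq$ and $Nq'$ are images under $N_m$ of neutral extensions of the same tuple of $R_m$, and they have the same color.
\end{proof}

\subsection{Chains of ages}\label{subsec.chain}

The states between two consecutive members of $H_\Delta$ may form an infinite chain. An embedding meets only finitely many of them, and its color can depend on which ones. We will control this by inserting extra drops.

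Let $\Gamma\sse P(I)$ be a nonempty chain with a largest element, such that
\begin{equation}\label{eq.closed}
\cC\cap(\cD|_K)^+\in\Gamma\qquad\text{for all }\cC,\cD\in\Gamma\text{ and }K\sse I.
\end{equation}
A \emph{family} is a position on a disjoint union $Y=\bigsqcup_{i\in I}Y_i$, where the indices in $Y_i$ have the label of $i$, together with a nonempty set $\cT\sse\prod Y_i$. Each $\tau\in\cT$ indexes a tuple, whose age is required to be in $\Gamma$. A \emph{promise} is a family with a color assigned to each $\tau\in\cT$. It is \emph{kept} for a coloring $\psi$ if these colors agree with $\psi$.

An extension of a promise extends the position, and leaves $\cT$ and the colors unchanged. It is a \emph{$\Gamma$-extension} if its age is the old age intersected with finitely many ages $\cD^+$, each obtained by placing some $\cD\in\Gamma$ on some $\tau\in\cT$. By \eqref{eq.closed}, all tuples then still have ages in $\Gamma$.

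A \emph{descendant} of a promise is a promise $(Y',\cT')$ with maps $Y_i'\to Y_i$, such that each node extends the node of its image, and each member of $\cT'$ maps to a member of $\cT$ with the same age and color. Pullbacks and neutral extensions are examples.

\begin{lem}\label{lem.chain}
For every finite coloring $\psi$ of the tuples, there is a set $\fS$ of promises with the following properties.
\begin{enumerate}
\item[(S1)] Every family whose tuples all have age $\max\Gamma$ has a neutral extension which can be colored so as to belong to $\fS$.
\item[(S2)] $\fS$ is closed under descendants.
\item[(S3)] Given a promise in $\fS$ with age $\cC$, and $\cD\in\Gamma$ placed on some $\tau\in\cT$, the promise has an extension in $\fS$ with age $\cC\cap\cD^+$.
\item[(S4)] Every promise in $\fS$ has a $\Gamma$-extension which is kept for $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $N$ from Lemma \ref{lem.HL}. If $|\Gamma|=1$, let $\fS$ consist of the promises in which each tuple is a neutral extension of some $Nq$ and is assigned the color $\psi(Nq)$. Applying $N$ gives (S1) and (S4), and the rest is clear.

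Suppose $|\Gamma|>1$. We claim that the sets $K\sse I$ on which $\Gamma$ is not constant are closed under intersection. Given two of them, $K$ and $K'$, take $\cC\supseteq\cD$ in $\Gamma$ differing on both. By \eqref{eq.closed}, we may assume that $\cC\cap(\cD|_K)^+\sse\cC\cap(\cD|_{K'})^+$. Restricting to $K'$ gives $\cC|_{K'}\cap(\cD|_{K\cap K'})^+\sse\cD|_{K'}$, so $\cC$ and $\cD$ differ on $K\cap K'$. Hence there is a least such set $J$. We argue by induction on $|I\setminus J|$.

The letters $e,e'$ will range over the countable chain $\{\cC|_J:\cC\in\Gamma\}$. The set $\Gamma_e=\{\cC\in\Gamma:\cC|_J=e\}$ satisfies \eqref{eq.closed} and has largest element $\max\Gamma\cap e^+$. Either it is a singleton, or the least set on which it is not constant properly contains $J$. So the lemma holds for $\Gamma_e$.

An \emph{$e$-family} or \emph{$e$-promise} is one with $|Y_j|=1$ for all $j\in J$, whose tuples have ages in $\Gamma_e$. For $e'\subsetneq e$, an \emph{$e'$-step} is an extension which intersects the age with $(e')^+$. It is a $\Gamma$-extension, and it gives all tuples the age $\max\Gamma_{e'}$. A $\Gamma_e$-extension or a step, followed by an $e'$-step, is an $e'$-step.

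Call a set of $e$-promises \emph{total} if it satisfies (S1) and (S2) for $\Gamma_e$, with both restricted to $e$-families. For a set $\fX$ of $e'$-promises, let $\Pre\fX$ be the set of $e$-promises, for all $e\supsetneq e'$, which have an $e'$-step into $\fX$. Let $\mathrm{Exit}$ be the set of promises having a $\Gamma$-extension kept for $\psi\circ N$. We call $\mathrm{Exit}$ and the sets $\Pre\fX$ \emph{requirements}. An $e$-promise belongs to a requirement as soon as one of its $\Gamma_e$-extensions does. For a collection $\cR$ of requirements, let $W_e(\cR)$ be the largest set of $e$-promises which is contained in $\bigcap\cR$ and satisfies (S2) and (S3) for $\Gamma_e$, restricted to $e$-families. It exists because these properties are preserved by unions.
\vskip.1in

\noindent{\bf Claim 1.} \emph{The set $W_e(\{\mathrm{Exit}\})$ is total. So is $W_e(\cR)$, provided that $\cR$ is countable and that for each finite $\cR_0\sse\cR$ there are $e'\subsetneq e$ and a total set $\fX$ of $e'$-promises such that all $e$-promises in $\Pre\fX$ lie in $\bigcap\cR_0$.}
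\vskip.1in

The first assertion follows from the lemma for $\Gamma_e$ and $\psi\circ N$. For the second, enumerate $\cR$, and let $\fX_m$, a set of $e'_m$-promises, work for the first $m$ requirements. Given a base with $m$ vertices and nodes $(z_j)_{j\in J}$ over it, form the $e$-family of all tuples which have these nodes on $J$ and have ages in $\Gamma_e$, if there are any. Attaching $e'_m$ and using totality, we can color this family so that it belongs to $\Pre\fX_m$. These colorings together define a finite coloring $\psi'$ of tuples. Any $e$-promise which is kept for $\psi'$, over a base of size $m$, is a pullback of one of the chosen promises. So it belongs to $\Pre\fX_m$.

Apply the lemma to $\Gamma_e$ and $\psi'$. An $e$-promise in the resulting set can be extended by zeros to an arbitrarily large base, and then has a $\Gamma_e$-extension kept for $\psi'$. So it belongs to every member of $\cR$. These $e$-promises form a total subset of $W_e(\cR)$, proving Claim 1.

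For countable ordinals $\xi$, define recursively
\[
\cR^\xi_e=\{\mathrm{Exit}\}\cup\{\Pre W^\eta_{e'}:\eta<\xi,\ e'\subsetneq e\},\qquad W^\xi_e=W_e(\cR^\xi_e).
\]
The sets $W_e^\xi$ decrease as $\xi$ increases.
\vskip.1in

\noindent{\bf Claim 2.} \emph{{\rm(a)} Each $W^\xi_e$ is total. {\rm(b)} If $e'\subsetneq e$ and $\fX\sse W^\xi_{e'}$ is total, then $W^\xi_e\cap\Pre\fX$ has a total subset.}
\vskip.1in

We use induction on $\xi$. For (b), we apply Claim 1 to $\cR^\xi_e\cup\{\Pre\fX\}$. Fix a finite subcollection. Let $\eta<\xi$ bound the ordinals it mentions, and let $e_1\supsetneq\dots\supsetneq e_k$ be the ages it mentions strictly between $e$ and $e'$; if it mentions no ordinal, then $k=0$. Starting with $\fX_{k+1}=\fX$, use (b) for $\eta$ to find total sets $\fX_i\sse W^\eta_{e_i}\cap\Pre\fX_{i+1}$. An $e$-promise in $\Pre\fX_1$ has steps into each $W^\eta_{e_i}$ and into $\fX$. The remaining requirements in the subcollection hold because $\fX\sse W^\xi_{e'}$. So Claim 1 applies.

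For (a), we may assume that $\cR^\xi_e\ne\{\mathrm{Exit}\}$. Given a finite subcollection, we may assume that it mentions ages $e_1\supsetneq\dots\supsetneq e_k$ with $k\ge1$, and ordinals at most $\eta<\xi$. Start with the total set $\fX_k=W^\eta_{e_k}$, and proceed in the same way. This proves Claim 2.

Up to renaming indices, there are only countably many promises. So for some countable $\xi$ we have $W^{\xi+1}_e=W^\xi_e$ for all $e$. Write $W_e$ for this set. It is total, it is contained in $\mathrm{Exit}$, and it is contained in $\Pre W_{e'}$ for every $e'\subsetneq e$.

Divide any promise into \emph{parts} by grouping the members of $\cT$ according to their coordinates in $J$. Each part is an $e$-promise for some $e$. Let $\fS$ be the set of promises all of whose parts lie in the corresponding sets $W_e$. A $\Gamma$-extension of one part does not change the ages of tuples in other parts, because $\Gamma$ is constant on every set not containing $J$. So it replaces the other parts by descendants.

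Property (S2) is clear, and (S1) follows by treating the parts in turn. For (S3), let the part containing $\tau$ be an $e$-promise, and put $e'=\cD|_J$. If $e'\supsetneq e$, there is nothing to do. Otherwise, make an $e'$-step into $W_{e'}$ if $e'\ne e$, and then use (S3) for $W_{e'}$. For (S4), treat the parts in turn: extend a part so that it is kept for $\psi\circ N$, and then apply $N$ to the whole family. When all parts have been treated, apply $N$ once more. By the choice of $N$, the result is kept for $\psi$.
\end{proof}

\subsection{Proof of the upper bound}\label{subsec.proof}

The \emph{view} of a copy $f$ at level $\ell$ consists of the first $\ell$ vertices of its base, the values of $f$ below $\ell$, and the labeled nodes at level $\ell$ of its other vertices. We say that $f$ \emph{passes through} this view. Fix a diary $\Delta$, and write $H_\Delta=(s_0,\dots,s_k)$. Let $\phi_j$ be the number of free splits after $s_j$. In the next proposition, all copies have the labeling of $\Delta$ and follow $H_\Delta$.

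\begin{prop}\label{prop.ramsey}
Let $\chi$ be a finite coloring of copies, and let $p$ be a view with state $s_j$ and base $\bE_0$. There is a stretching $F$, which is the identity at every base not properly extending $\bE_0$, such that $\chi(Ff)$ takes at most $2^{\phi_j}$ values on the copies $f$ passing through $p$.
\end{prop}

\begin{proof}
We use downward induction on $j$. For $j=k$, the view determines the copy.

Let $j<k$. List, in order of the sizes of their bases, the views $q_0,q_1,\dots$ with state $s_{j+1}$ whose bases properly extend $\bE_0$. Obtain $G_m$ from the induction hypothesis for $q_m$ and $\chi\circ G_0\cdots G_{m-1}$. At each base, the products $G_0\cdots G_m$ are eventually constant, so they converge to a stretching $G$. If $f$ passes through $q_m$, then so does its image under any product of later factors. Hence for each $q$ in the list there is a set $\Psi(q)$ of at most $2^{\phi_{j+1}}$ colors, containing $\chi(Gf)$ for all $f$ through $q$.

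We construct a stretching $F'$ and a set $c$ of at most $2^{\phi_j}$ colors such that, whenever $f$ passes through $p$, the copy $F'f$ passes through some $q$ with $\Psi(q)\sse c$. Then $F=GF'$ is as required. At bases not properly extending $\bE_0$, let $F'$ be the identity.

Let $s_j=(B,\sim,\cC)$ and $I=B/{\sim}$. We identify views extending $p$, with the same $B$ and $\sim$, with tuples. The colorings $\psi$ below may be defined arbitrarily on other tuples. In a bridge, let $Y_i$ be the set of indices whose parents extend the $i$-th node of $p$. These sets are disjoint, since the labeled nodes of $p$ are distinct.
\vskip.1in

\noindent{\bf Case I.} $s_j\to s_{j+1}$ is a drop.
\vskip.1in

Let $\Gamma$ be the chain of ages of the states $s$ with $s_j\ge s\ge s_{j+1}$. It satisfies \eqref{eq.closed}: if $\cD\sse\cC'$ are in $\Gamma$, then $\cC'\cap(\cD|_K)^+$ lies between them and has its own ages on the paths. Put $\psi(q)=\Psi(q)$ for tuples of age $\min\Gamma$, and apply Lemma \ref{lem.chain}. By (S1), a neutral extension of $p$, with some color $c$, is a promise in $\fS$. Begin each bridge from $\bE_0$ with this extension.

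Call a tuple \emph{live} if it extends $p$ and its ages at all levels from that of $p$ onward lie in $\Gamma$. We maintain that the $F'$-images of the live tuples over $\bE$, all colored $c$, form a promise in $\fS$; for $\bE_0$, this holds after the initial extension. Instructions below which concern an empty set of tuples are skipped.

In the bridge for $\bE'$, let $\cT$ be the set of live tuples over $\bE'$, viewed as tuples of indices. By (S2), they form a promise in $\fS$ at the start of the bridge. For each $\tau\in\cT$, use (S3) to lower its age to the age which $\tau$ has in $Z(\bE')$. Then apply (S4) to the subfamily of tuples with age $\min\Gamma$. All these extensions have permitted ages. After the uses of (S3), the ages of the tuples in $\cT$ therefore never change again, not even when $F'x$ is added. So (S2) preserves our assumption.

If $f$ passes through $p$, then its tuples are live until it reaches $s_{j+1}$. At the end of the bridge corresponding to that step, $F'f$ has a view $q$ with state $s_{j+1}$ and $\Psi(q)=c$.
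\vskip.1in

\noindent{\bf Case II.} $s_j\to s_{j+1}$ codes $b$.
\vskip.1in

Let $\Gamma$ be the chain of ages of the states $s$ with $s_j\ge s>s_{j+1}$. These states have the same $B$ and $\sim$ as $s_j$. By \eqref{eq.order}, for every $\cD\in\Gamma$ the class $\cD[B-b]$ is the age of $s_{j+1}$. As in Case I, \eqref{eq.closed} holds. Let $\psi(q)$ be the value of $\Psi$ at the view obtained from $q$ by realizing the node of $b$, and relating the other vertices to it as in $\bA$.

Proceed as in Case I, with one change. Include in $\cT$ also the \emph{exiting} tuples of indices. These have $*$ at the class of $b$, their other indices are related to $x$ as $\bA$ prescribes, and their parents form a live tuple. Use (S3) for the live tuples as before, and then apply (S4) to the subfamily of exiting tuples. Placing any $\cD\in\Gamma$ on an exiting tuple gives a permitted age, because $\cD[B-b]$ does not depend on $\cD$. So we obtain a bridge, and our assumption on live tuples is preserved.

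If $f$ passes through $p$ and $f(b)=x$, then at the end of this bridge the view of $F'f$ is that of an exiting tuple. (If $b$ is isolated, any other members of its class have the same zero node as $*$.) So the next view $q$ of $F'f$ has $\Psi(q)=c$.
\vskip.1in

\noindent{\bf Case III.} $s_j\to s_{j+1}$ splits the class $i$, of own age $\cE$, into $I_0$ and $I_1$.
\vskip.1in

For a tuple $q$ of age $\cC$, let $q^\epsilon$ be the view obtained by attaching the fixed witness for $\cE^\circ$ to $I_\epsilon$. Put $\psi(q)=\Psi(q^0)\cup\Psi(q^1)$ if the split is free, and $\psi(q)=\Psi(q^1)$ otherwise. Take $N$ from Lemma \ref{lem.HL}, and let $c=\psi(Np)$. Begin each bridge from $\bE_0$ by applying $N$. In every bridge, go through the indices $y\in Y_i\setminus\{*\}$ which have own age $\cE^\circ$ and nonzero relation to $x$. For each of them, apply $N$, and then attach the fixed witness to $y$. The resulting age is permitted.

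Let $f$ pass through $p$. It goes from $s_j$ to $s_{j+1}$ in a single step, in which $I_0$ and $I_1$ receive distinct indices $y_0,y_1$ with the same parent. The tuple of indices of $f$ which uses $y_0$ for $i$ has age $\cC$ throughout the bridge, so it is a neutral extension of $Np$. At least one of $y_0,y_1$ is treated in the bridge, and only $y_1$ is treated if the split is not free. Until a witness is attached to one of them, they have the same node. Just before this happens, $F'f$ has a view $q$ with $\psi(q)=c$. Just after, its view is $q^1$ or, for a free split, possibly $q^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.upper}]
We may assume that there are finitely many diaries $\Delta_1,\dots,\Delta_m$. By the extension property, fix embeddings of all bases into $\bK$ which agree on initial segments. A finite coloring of the embeddings of $\bA$ into $\bK$ then induces a coloring $\chi$ of copies. Let $F_i$ be given by Proposition \ref{prop.ramsey} for $\Delta_i$, the view at level $0$, and the coloring $\chi\circ F_1\cdots F_{i-1}$. Put $F=F_1\cdots F_m$, and take $\bN$ and $M$ from Lemma \ref{lem.diagonal}. Each $f:\bA\to M$ follows some $H_{\Delta_i}$, and so does $F_{i+1}\cdots F_mf$. Hence $\chi(Ff)$ belongs to a fixed set of at most $2^{\phi(\Delta_i)}$ colors. The fixed embeddings carry $F\bN$ into $\bK$, and the image of $M$ is the required copy of $\bK$.
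\end{proof}

\section{Canonical Partitions}\label{sec.canon}

In this section, we show that every diary persists. Fix a linear order on the relations, and order the nodes over each base lexicographically. An \emph{orientation} of a sequence of moves chooses one of the two parts of each free split. An embedding whose triples include the sequence induces an orientation: in the state following the split, choose the part with the lexicographically smaller node.

\begin{thm}[Persistence]\label{thm.persistence}
Let $M$ be a copy of $\bK$ in an enumerated structure $\bN$. Fix a labeling of $\bA$, and an oriented finite sequence $H$ of moves from the initial state to the state with $B=\emptyset$. Then some embedding $f:\bA\to M$ has every state of $H$ among its triples, and induces the given orientation.
\end{thm}

\begin{proof}
An \emph{inner node} is a node over a finite subset of $M$. Its extensions are also taken over finite subsets of $M$. By the extension property of $M$, we can attach witnesses to inner nodes.

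For each label, list the own ages which vertices with that label take in $H$, as $\cE_0\supsetneq\dots\supsetneq\cE_m$. The following notions are relative to this list. A set $S\sse M$ is \emph{dense}, or \emph{$(m+1)$-large}, at an inner node $t$ if every extension of $t$ has a realization in $S$. For $i\le m$, the set $S$ is \emph{$i$-large} at $t$ if $t$ has age $\cE_i$, and every neutral extension of $t$ has an extension at which $S$ is $(i+1)$-large. \emph{Large} means $i$-large for some $i\le m$.

Density passes to all extensions, and largeness passes to neutral extensions. Neither is affected by removing finitely many vertices from $S$. The set $M$ is large at every inner node whose age is in the list.
\vskip.1in

\noindent{\bf Claim 1.} \emph{If $S_1\cup\dots\cup S_r$ is $i$-large at $t$, then some $S_j$ is $i$-large at an extension of $t$, which is neutral if $i\le m$.}
\vskip.1in

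Suppose not. If $i=m+1$, extend $t$ successively to nodes with no realization in $S_1,\dots,S_r$; this contradicts density. If $i\le m$, choose successive neutral extensions $t_1,\dots,t_r$ such that $S_j$ is $(i+1)$-large at no extension of $t_j$. The union is $(i+1)$-large at some extension of $t_r$. This contradicts the claim for $i+1$, so we are done by downward induction.
\vskip.1in

\noindent{\bf Claim 2.} \emph{Let $t_y$ $(y\in Y)$ be inner nodes over the same set, and let $S_y$ be large at $t_y$. Then every $\bD$ in the age of these nodes has a copy in $M$ whose vertices of index $y$ lie in $S_y$.}
\vskip.1in

By pulling back, we may assume that the vertices of $\bD$ have distinct indices. For each $y$ in turn, extend $t_y$ to a node at which $S_y$ is dense, extending the other nodes by zeros. By Lemma \ref{lem.free}, $\bD$ remains in the age. Now use density to choose its vertices one at a time. This proves Claim 2.

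For each state $(B,\sim,\cC)$ of $H$ in turn, we define a level $\ell$ and the values of $f$ on $A\setminus B$, which lie in $M\cap\ell$. For each class $I$ we also define a node $z_I$ over the first $\ell$ vertices of $\bN$, and an inner node $t_I$. The $t_I$ are all over one set, which contains the values of $f$ chosen so far. We ensure the following.
\begin{enumerate}
\item Both $(z_I)_I$ and $(t_I)_I$ have age $\cC$, and they are related to the values of $f$ as $\bA$ prescribes.
\item Distinct classes with the same label have distinct nodes $z_I$.
\item The set $S_I$ of realizations of $z_I$ in $M$ is large at $t_I$.
\end{enumerate}
Begin with $\ell=0$ and nodes over the empty set. Given the next move, leading to a state with age $\cC'$, we first update the inner nodes.
\vskip.1in

\noindent{\bf Case I.} The move is a drop. For each $I$ in turn, use (3) to extend $t_I$ to a node of age $\cC'|_I$ at which $S_I$ is large. The joint age still contains $\cC'$. Attach $\cC'$; this is neutral for each single node.
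\vskip.1in

\noindent{\bf Case II.} The move splits $I$. Give both parts the node $t_I$ and the set $S_I$. If the split is free, attach the fixed witness for $\cE$ to $I_1$. Otherwise, use (3) to extend the node of $I_1$ to one of age $\cE^\circ$ at which $S_I$ is large. The two parts now have different inner nodes.
\vskip.1in

\noindent{\bf Case III.} The move codes $b\in I$. By (3), $t_I$ has a realization in $S_I$; let this be $f(b)$. Extend the nodes of the remaining classes by their relations to $b$. Their age becomes $\cC[B-b]=\cC|_{B-b}$, so each single node is extended neutrally.
\vskip.1in

In each case the inner nodes now have age $\cC'$, and each set $S_I$ is large at the corresponding node. Choose $\ell'>\ell$ above their domain $X$. Partition each $S_I\setminus\ell'$ according to nodes at level $\ell'$. By Claim 1, applied to one class at a time, we can extend the inner nodes neutrally and choose new nodes $z_I$ at level $\ell'$, extending the old ones, so that (3) holds.

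Each new $z_I$ agrees with $t_I$ on $X$, since they have a common realization. This gives (2) and the relations in (1), and shows that the age of the nodes $z_I$ is contained in $\cC'$. Claim 2 gives the reverse inclusion. After a free split, conditions (1)--(3) are symmetric in the two parts. So we may exchange their data, if necessary, to obtain the given orientation.

At the end, each $f(a)$ realizes all the nodes $z_I$ chosen for classes containing $a$. So $f$ is an embedding whose triples at the chosen levels are the states of $H$.
\end{proof}

\begin{thm}[Canonical Partitions]\label{thm.main}
For every nonempty $\bA\in\cK$,
\[
T(\bA,\bK)=\sum_{\Delta}2^{\phi(\Delta)},
\]
where $\Delta$ ranges over the diaries of $\bA$. If the sum is finite, then the embeddings of $\bA$ into the copy $M$ of Lemma \ref{lem.diagonal} are canonically partitioned by the history $H_\Delta$ which they follow and the orientation which they induce.
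\end{thm}

\begin{proof}
Enumerate $\bK$. The degree is at least the number of members of any finite collection of pairwise disjoint persistent sets.

Suppose first that the kind of some $a\in A$ has infinitely many paths, so that the sum is infinite. There are arbitrarily many finite chains of own ages of this kind, no two of which lie in a common chain. Apply Theorem \ref{thm.persistence} to a single vertex. For each of these chains, every copy of $\bK$ has a vertex whose own ages include it, and this vertex is $f(a)$ for some embedding $f$ of $\bA$ into the copy. The own ages of a vertex form a chain. So we have arbitrarily many disjoint persistent sets, and $T(\bA,\bK)=\infty$.

Now suppose that each kind in $\bA$ has finitely many paths. Given finitely many diaries, choose finite subchains such that any two with the same labeling contain incomparable states. Extend these to histories by Lemma \ref{lem.history}. An embedding follows at most one of these histories, because it then determines the labeling, and its triples form a chain. By Theorem \ref{thm.persistence}, the degree is infinite if there are infinitely many diaries. If there are finitely many, the same argument with the histories $H_\Delta$ and all their orientations gives $\sum 2^{\phi(\Delta)}$ disjoint persistent sets. Theorem \ref{thm.upper} gives equality.

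Finally, these oriented histories partition the embeddings into $M$ into $T(\bA,\bK)$ persistent pieces. Given a finite coloring, color each embedding by the pair consisting of its piece and its color. On some copy of $\bK$ in $M$, at most $T(\bA,\bK)$ pairs occur. Every piece occurs there, so each piece is monochromatic.
\end{proof}

\begin{cor}\label{cor.main}
The following are equivalent.
\begin{enumerate}
\item $\bK$ has finite big Ramsey degrees.
\item $P(Y)$ is finite for every sort $Y$.
\item $\bK$ admits a big Ramsey structure.
\end{enumerate}
More precisely, if $P(Y)$ is infinite, then some structure with $|Y|+1$ vertices has infinite degree.
\end{cor}

\begin{proof}
Clearly (3) implies (1). Assume (2). Then each $\bA$ has finitely many states and labelings, and Lemma \ref{lem.diagonal} gives one copy $M$ which works for all $\bA$. Expand $M$ by a relation for each piece of each partition in Theorem \ref{thm.main}. The labeling, triples and orientation of a restriction of $f$ are determined by those of $f$. So the expansion induced by $f$ records exactly the piece containing $f$, and (3) holds.

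Suppose that $P(Y)$ is infinite. Let $\bA$ have universe $Y\cup\{a\}$, with all relations between distinct vertices equal to $0$. For $\cC\in P(Y)$, enumerate the base of a witness for $\cC$, then $a$, unrelated to everything, and then realizations of the nodes of the witness. Label each vertex of $\bA$ by a path containing its own ages. By Lemma \ref{lem.states}, some diary contains a state with $B=A$ and age $\cC^+$, and a state with $B=Y$ and age $\cC$. If $\cC\not\sse\cD$, then by \eqref{eq.order} a state with $B=Y$ and age $\cC$ is incomparable with any state with $B=A$ and age $\cD^+$. So distinct ages require distinct diaries, and $T(\bA,\bK)=\infty$.
\end{proof}

Counting monadic second-order logic extends monadic second-order logic by predicates for the size of a set modulo fixed integers. We use the following form of the Feferman--Vaught theorem \cite{Courcelle,Makowsky}. Fix a finite language and a bound on quantifier rank and moduli. Then there are finitely many theories of finite structures within this bound, and the theory of a disjoint union is determined by the theories of its summands.

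\begin{cor}\label{cor.mso}
If $\cK$ is definable in counting monadic second-order logic, then $\bK$ has finite big Ramsey degrees and admits a big Ramsey structure.
\end{cor}

\begin{proof}
Given a position on $Y$, expand its base by unary predicates recording the relation of each node to each vertex. Record the indices in a $Y$-structure $\bD$ by further unary predicates. The result of adding $\bD$ to the base is defined from the disjoint union by fixed quantifier-free formulas. So the age depends only on the theory of the expanded base, within a fixed bound. Hence $P(Y)$ is finite.
\end{proof}

In the next two examples, any two distinct vertices are joined by a red edge, joined by a blue edge, or unrelated. For a graph $G$, let $\widehat G$ be the irreducible structure in which the edges of $G$ are red and its non-edges are blue.

\begin{exa}\label{exa.cycles}
Let $S\sse\{3,4,\dots\}$, and forbid $\widehat{C_m}$ for $m\in S$, where $C_m$ is the $m$-cycle. \emph{The big Ramsey degrees are all finite if and only if $S$ is eventually periodic.}

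If $S$ is eventually periodic, Corollary \ref{cor.mso} applies. Conversely, let $L_j$ be the path with $j\ge2$ vertices. Over $\widehat{L_j}$, take three nodes which are blue to every vertex, except that the first is red to one end and the second is red to the other. Give the ends of $\widehat{L_i}$, $i\ge2$, the first two indices, and its other vertices the third. This structure is in the age if and only if $i+j\notin S$. If two values of $j$ give the same age, then $S$ is eventually periodic.
\end{exa}

\begin{exa}\label{exa.tori}
Let $S\sse\{3,4,\dots\}$ be arbitrary, and forbid $\widehat{G_m}$ for $m\in S$, where $G_m$ is the $m\times m$ toroidal grid. These graphs are connected and $4$-regular, so none embeds in another. We obtain continuum many classes, and \emph{all have finite big Ramsey degrees.}

Suppose a forbidden structure appears when a $Y$-structure is added to a base, and consider its two parts. If a vertex of index $y$ has a red neighbor in the base part, then at most four of its vertices have index $y$. So at most $b=16|Y|$ red edges join the parts, and at most $b$ rows and columns of the grid meet both parts. If $m>b$, all the other rows and columns lie in the same part. Thus, for every $m$, one part has at most $b^2$ vertices. An age on $Y$ is therefore determined by its members with at most $b^2$ vertices, together with the restrictions of a witness to at most $b^2$ base vertices, up to isomorphism. So $P(Y)$ is finite.
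\end{exa}

\begin{rem}
For the triangle-free Henson graph there is one path, with two own ages. A drop on one node gives it a first neighbor, and a drop on two nodes is a new linked pair in the sense of \cite{DobII}. An edge has four diaries, all with $\phi=0$. A non-edge has six with $\phi=0$ and two with $\phi=1$. This recovers the known degrees $2$ and $5$ for copies.

For the $K_4$-free Henson graph, the corresponding counts for copies are $17$ and $24$. These differ from the values $36$ and $23$ in the extended abstract \cite{HKVZ}, whose definition of diary disagrees with ours in at least two respects. It records a first common neighbor of two nodes whose own ages are both edgeless, although this does not change their age. It also omits non-edges whose later vertex has the triangle-free own age at the level of the earlier one; these persist by Theorem \ref{thm.persistence}.
\end{rem}

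\end{document}
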